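\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{Spectral flow, the min-max principle and homoclinics of Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waterstraat's theorem that the spectral flow of a path of linear Hamiltonian systems on the real line equals the Maslov index of its unstable and stable subspaces. Gluing unstable to stable solutions yields test functions on which the quadratic form of the differential operator is given exactly by the matrix that computes the Maslov index in a chart. By the min-max principle, the operator and the matrix then have equally many small non-negative eigenvalues. No crossing forms, genericity arguments or deformations are needed.
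\end{abstract}

\section{Introduction}
Let $I=[0,1]$, and let $S_\lambda(t)$, $(\lambda,t)\in I\times\R$, be symmetric $2n\times 2n$ matrices. This note is about the Hamiltonian systems
\begin{equation}\label{Ham}
\left\{
\begin{aligned}
Ju'(t)+S_\lambda(t)u(t)&=0,\quad t\in\R\\
\lim_{t\to\pm\infty}u(t)&=0,
\end{aligned}
\right.
\qquad\qquad J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
The unstable subspace $E^u_\lambda(0)$ consists of the values at $t=0$ of those solutions of the differential equation that tend to zero as $t\to-\infty$. The stable subspace $E^s_\lambda(0)$ is defined in the same way with $t\to+\infty$. If the systems are hyperbolic at infinity, both are Lagrangian for the form $\omega(x,y)=\langle Jx,y\rangle$, and the operators $\A_\lambda=J\frac{d}{dt}+S_\lambda$ are selfadjoint and Fredholm in $L^2(\R,\R^{2n})$. The instants at which \eqref{Ham} has non-trivial solutions can then be counted by a spectral flow or by a Maslov index. The main theorem of Waterstraat's paper \cite{W15} says that
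\begin{equation}\label{formula}
\sfl(\A)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0))
\end{equation}
provided that $\lambda=0$ and $\lambda=1$ are not among these instants. Related formulas had been found by Chen and Hu \cite{CH} for constant limits at infinity, and by Pejsachowicz \cite{Pej} for closed paths.

The known proofs that we are aware of follow three routes. In \cite{W15}, the path is perturbed until its crossings are regular, and the crossing forms are transferred to a compact interval. Hu and Portaluri \cite{HP} instead deform the problem into a boundary value problem for $J\frac{d}{dt}$ with varying domain, to which a theorem of Cappell, Lee and Miller \cite{CLM} applies. That theorem was given an elementary proof in \cite{IJW}, and the approach was extended to Hilbert spaces in \cite{W21}. Finally, one can cut the line at $0$ and use a general spectral flow formula for selfadjoint extensions, as in the work of Boo\ss-Bavnbek and Furutani \cite{BF}, Boo\ss-Bavnbek and Zhu \cite{BZ} and, most recently, Hu, Portaluri and Wu \cite{HPW}. On this route one works locally in $\lambda$, adds a spectral parameter, computes the Maslov index in the direction of the new parameter, and uses homotopy invariance on a rectangle.

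The third route is the closest to ours, as we also work locally in $\lambda$. However, we need no second parameter, and we neither perturb the path nor differentiate along it. In a chart, $E^u_\lambda(0)$ and $E^s_\lambda(0)$ are graphs of symmetric matrices, and the Maslov index is read off from their difference $Q_\lambda$. A vector $v\in\R^n$ determines an unstable and a stable solution, and linear interpolation between them on $[0,1]$ gives a function $u$ such that
\begin{equation}\label{idea}
\langle\A_\lambda u,u\rangle=\langle Q_\lambda v,v\rangle,\qquad \|\A_\lambda u\|\leq M|Q_\lambda v|.
\end{equation}
By the min-max principle, $\A_\lambda$ therefore has at least as many small eigenvalues of each sign as $Q_\lambda$. The total numbers of small eigenvalues agree, so the numbers of each sign agree too, and this is \eqref{formula}.

The two tools are classical. The form of the min-max principle in Lemma \ref{minmax} underlies the eigenvalue enclosures of Kato \cite{Kato} and Lehmann \cite{Lehmann}. Glued solutions are used as approximate eigenfunctions in neck stretching arguments, e.g.\ in \cite{CLMI}, and the identity in \eqref{idea} is a form of Green's formula. Our contribution is the observation that they combine to a complete proof of \eqref{formula}, without any stretching or limit. The proof also covers continuous coefficients and degenerate endpoints, but extensions of this kind are already known (cf.\ \cite{HP}, \cite{W21}).

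In Section 2 we recall the spectral flow and prove a comparison lemma for eigenvalues. Section 3 describes the Maslov index in a chart, and Section 4 contains the theorem and its proof. Apart from textbook material, we quote only what is needed to state \eqref{formula}: the Fredholm property of $\A_\lambda$, the definition of the spectral flow, and three basic properties of the Maslov index. No result of \cite{W15} is used.

As for notation, all Hilbert spaces are real, and $|\cdot|$ is the Euclidean norm. For a selfadjoint operator $T$ with domain $\mathcal{D}(T)$ and an interval $Z\subset\R$, we write $N(T,Z)\in\{0,1,\ldots,\infty\}$ for the rank of the spectral projection of $T$ for $Z$.

\section{The spectral flow and the min-max principle}

\subsection{The spectral flow}
We start from the following standard way of counting eigenvalues in an interval.

\begin{lemma}\label{minmax}
Let $T$ be selfadjoint and $c\leq d$. Then $N(T,[c,d])$ is the largest dimension of a subspace $F\subset\mathcal{D}(T)$ such that
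\[\langle (T-c)u,(T-d)u\rangle\leq 0,\quad u\in F.\]
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection for $[c,d]$. The left hand side is the integral of $(s-c)(s-d)$ against the spectral measure of $u$. It is therefore non-positive on the range of $P$, and it is positive if $Pu=0$ and $u\neq0$. So the range of $P$ is one of the subspaces $F$, and $P$ is injective on each of them.
\end{proof}

If $T$ is selfadjoint and Fredholm, then its restriction to $(\ker T)^\perp$ is invertible. Hence the hypothesis of the next statement holds for all small $a>0$.

\begin{cor}\label{stable}
Let $T$ be selfadjoint and Fredholm, and let $a>0$ satisfy $\sigma(T)\cap[-2a,2a]\subset\{0\}$. If $K$ is bounded and symmetric with $\|K\|\leq a/2$, then $\pm a\notin\sigma(T+K)$ and $N(T+K,[-a,a])=\dim\ker T$.
\end{cor}

\begin{proof}
For $[c,d]=[-r,r]$, the inequality in Lemma \ref{minmax} reads $\|Tu\|\leq r\|u\|$. Thus the triangle inequality gives
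\[\dim\ker T\leq N(T+K,[-\tfrac a2,\tfrac a2])\leq N(T+K,[-\tfrac{3a}2,\tfrac{3a}2])\leq N(T,[-2a,2a])=\dim\ker T.\]
All these numbers are equal, and so $T+K$ has no spectrum in $\{\frac a2<|s|<\frac{3a}2\}$.
\end{proof}

Now let $\A_\lambda$, $\lambda\in I$, be selfadjoint Fredholm operators such that $\A_\lambda-\A_0$ is bounded and norm-continuous in $\lambda$. By Corollary \ref{stable}, there are $0=\lambda_0<\ldots<\lambda_r=1$ and $a_1,\ldots,a_r>0$ such that, on $[\lambda_{i-1},\lambda_i]$, we have $\pm a_i\notin\sigma(\A_\lambda)$ and $N(\A_\lambda,[-a_i,a_i])$ is finite and constant. The spectral flow is the integer
\begin{equation}\label{sfl}
\sfl(\A)=\sum_{i=1}^r\big(N(\A_{\lambda_i},[0,a_i])-N(\A_{\lambda_{i-1}},[0,a_i])\big),
\end{equation}
which is the same for all such choices (cf.\ \cite{Phillips}, \cite{BLP}). This is the definition used in \cite{W15}.

\subsection{Comparison with a matrix}

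\begin{lemma}\label{comparison}
Let $T$ be selfadjoint, $Q$ a symmetric $n\times n$ matrix and $M>0$. Suppose that there is an injective linear map $G:\R^n\to\mathcal{D}(T)$ with
\begin{equation}\label{test}
\langle TGv,Gv\rangle=\langle Qv,v\rangle,\qquad \|TGv\|\leq M|Qv|,\qquad v\in\R^n.
\end{equation}
Let $a>0$ and $b=a/M^2$. If $\dim\ker T=\dim\ker Q$ and $N(T,[-a,a])=N(Q,[-b,b])$, then
\[N(T,[0,a])=N(Q,[0,b]).\]
\end{lemma}

\begin{proof}
For $u=Gv$ and either choice of sign, \eqref{test} yields
\[\langle Tu,(T\mp a)u\rangle\leq M^2|Qv|^2\mp a\langle Qv,v\rangle=M^2\langle Qv,(Q\mp b)v\rangle.\]
As $G$ is injective, Lemma \ref{minmax} shows that
\[N(T,[0,a])\geq N(Q,[0,b])\quad\text{and}\quad N(T,[-a,0])\geq N(Q,[-b,0]).\]
The left hand sides add up to $N(T,[-a,a])+\dim\ker T$, and the right hand sides add up to $N(Q,[-b,b])+\dim\ker Q$. These sums are the same finite number, so both inequalities are equalities.
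\end{proof}

\section{The Maslov index in a chart}
Let $\Lambda(n)$ be the space of Lagrangian subspaces of $\R^{2n}=\R^n\times\R^n$, where
\[\omega((v,p),(w,q))=\langle v,q\rangle-\langle p,w\rangle.\]
The Lagrangians transversal to $\{0\}\times\R^n$ are the graphs $\gr B=\{(v,Bv):v\in\R^n\}$ of the symmetric matrices $B$, and $\gr B\mapsto B$ is a chart with open and dense domain.

Robbin and Salamon \cite[Thm.~2.3 and \S3]{RS93} assign an index $\mu_{Mas}(\gamma_1,\gamma_2)\in\frac12\mathbb{Z}$ to every pair of continuous paths $\gamma_1,\gamma_2:[\alpha,\beta]\to\Lambda(n)$. For pairs that are transversal at both ends, it is the integer that appears in \cite{W15}. It has the following properties, where $\sgn$ denotes the signature.
\begin{enumerate}
\item[i)] It is additive under concatenation.
\item[ii)] $\mu_{Mas}(\Phi\gamma_1,\Phi\gamma_2)=\mu_{Mas}(\gamma_1,\gamma_2)$ for every path $\Phi$ of symplectic matrices.
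\item[iii)] $\mu_{Mas}(\gr Q,\R^n\times\{0\})=\frac12(\sgn Q_\beta-\sgn Q_\alpha)$ for every path $Q$ of symmetric matrices.
\end{enumerate}

\begin{lemma}\label{chart}
Let $\gamma_1,\gamma_2:I\to\Lambda(n)$ be continuous. Every $\lambda^\ast\in I$ lies in a relatively open interval $U\subset I$ on which there are a continuous path of symmetric matrices $Q_\lambda$ and isomorphisms $X_\lambda:\R^n\to\gamma_1(\lambda)$, $Y_\lambda:\R^n\to\gamma_2(\lambda)$ such that
\begin{equation}\label{XY}
\omega(Y_\lambda v,X_\lambda v)=\langle Q_\lambda v,v\rangle,\qquad |Y_\lambda v-X_\lambda v|=|Q_\lambda v|,\qquad v\in\R^n.
\end{equation}
Moreover, $\dim\ker Q_\lambda=\dim(\gamma_1(\lambda)\cap\gamma_2(\lambda))$, and for all $[\alpha,\beta]\subset U$
\begin{equation}\label{local}
\mu_{Mas}(\gamma_1|_{[\alpha,\beta]},\gamma_2|_{[\alpha,\beta]})=\tfrac12(\sgn Q_\beta-\sgn Q_\alpha).
\end{equation}
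\end{lemma}

\begin{proof}
Take a Lagrangian transversal to both $\gamma_1(\lambda^\ast)$ and $\gamma_2(\lambda^\ast)$, and move it to $\{0\}\times\R^n$ by an orthogonal symplectic matrix. By ii), this does not affect the assertions. Near $\lambda^\ast$ we then have $\gamma_j(\lambda)=\gr B^j_\lambda$ with continuous symmetric $B^j_\lambda$, and we set
\[X_\lambda v=(v,B^1_\lambda v),\qquad Y_\lambda v=(v,B^2_\lambda v),\qquad Q_\lambda=B^1_\lambda-B^2_\lambda.\]
This gives \eqref{XY} and the claim on the kernel. The symplectic map $(v,p)\mapsto(v,p-B^2_\lambda v)$ sends $(\gamma_1(\lambda),\gamma_2(\lambda))$ to $(\gr Q_\lambda,\R^n\times\{0\})$, so \eqref{local} follows from ii) and iii).
\end{proof}

\section{The main theorem}

\subsection{Assumptions and statement of the theorem}
We suppose that $S_\lambda(t)$ is continuous in $(\lambda,t)$ and converges to matrices $S_\lambda(\pm\infty)$ as $t\to\pm\infty$, uniformly in $\lambda$. Unlike \cite{W15}, we require neither smoothness nor a bound on the derivative in $\lambda$. The two remaining hypotheses of \cite{W15} are:
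\begin{enumerate}
\item[A1)] No eigenvalue of $JS_\lambda(\pm\infty)$, $\lambda\in I$, lies on the imaginary axis.
\item[A2)] For $\lambda=0$ and $\lambda=1$, the only solution of \eqref{Ham} is $u=0$.
\end{enumerate}
We assume A1) from now on. Let $W=H^1(\R,\R^{2n})$, $H=L^2(\R,\R^{2n})$ and
\[\A_\lambda:W\subset H\to H,\qquad \A_\lambda u=Ju'+S_\lambda u.\]
As $S$ extends continuously to $I\times[-\infty,\infty]$, multiplication by $S_\lambda$ is a norm-continuous path of bounded symmetric operators on $H$. In particular $\A_\lambda$ is selfadjoint, because $J\frac{d}{dt}$ is. By \cite[Thm.~2.1]{RS95}, $\frac{d}{dt}-C(t):W\to H$ is Fredholm whenever the matrix function $C$ is continuous and has limits at $\pm\infty$ without eigenvalues on the imaginary axis. Thus $\A_\lambda=J(\frac{d}{dt}-JS_\lambda)$ is Fredholm, of index $0$ by selfadjointness, and $\sfl(\A)$ is defined.

Let $\Psi_\lambda(t)$ be the matrix solution of $J\Psi'_\lambda+S_\lambda\Psi_\lambda=0$, $\Psi_\lambda(0)=I_{2n}$. It is continuous in $(\lambda,t)$, and differentiation in $t$ shows that
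\begin{equation}\label{symplectic}
\omega(\Psi_\lambda(t)x,\Psi_\lambda(t)y)=\omega(x,y),\quad x,y\in\R^{2n}.
\end{equation}
We abbreviate
\[E^u_\lambda=E^u_\lambda(0)=\{x:\lim_{t\to-\infty}\Psi_\lambda(t)x=0\},\qquad E^s_\lambda=E^s_\lambda(0)=\{y:\lim_{t\to+\infty}\Psi_\lambda(t)y=0\}.\]
Let $\chi(t)$ be $0$ for $t\leq0$, $t$ for $0\leq t\leq 1$, and $1$ for $t\geq1$. We glue the solutions through $x$ and $y$ by setting
\[g_\lambda(x,y)(t)=\Psi_\lambda(t)\big(x+\chi(t)(y-x)\big),\]
and we note that for every locally absolutely continuous $c:\R\to\R^{2n}$
\begin{equation}\label{variation}
J(\Psi_\lambda c)'+S_\lambda\Psi_\lambda c=J\Psi_\lambda c'.
\end{equation}
The following facts are well known from the theory of hyperbolic linear systems (cf.\ \cite{AM}). For completeness, we derive them from the Fredholm property by counting dimensions.

\begin{lemma}\label{spaces}
The spaces $E^u_\lambda$ and $E^s_\lambda$ are Lagrangian and depend continuously on $\lambda$. Moreover, $g_\lambda(x,y)\in W$ for all $x\in E^u_\lambda$, $y\in E^s_\lambda$, and $\dim\ker\A_\lambda=\dim(E^u_\lambda\cap E^s_\lambda)$.
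\end{lemma}

\begin{proof}
Letting $t\to\mp\infty$ in \eqref{symplectic} shows that $E^u_\lambda$ and $E^s_\lambda$ are isotropic, hence of dimension at most $n$. The operators
\[D_\lambda:W\times\R^{2n}\to H,\qquad D_\lambda(u,\xi)=\A_\lambda u-\chi'J\Psi_\lambda\xi,\]
are norm-continuous in $\lambda$. They are Fredholm of index $2n$, being finite rank perturbations of $(u,\xi)\mapsto\A_\lambda u$. If $(u,\xi)\in\ker D_\lambda$, then $(\Psi_\lambda^{-1}u)'=\chi'\xi$ by \eqref{variation}. This means that $u=g_\lambda(x,y)$ for
\[(x,y)=e(u,\xi):=(u(0),u(0)+\xi).\]
Since functions in $W$ vanish at infinity, $e$ maps $\ker D_\lambda$ injectively into $E^u_\lambda\times E^s_\lambda$. Consequently,
\[2n\leq\dim\ker D_\lambda\leq\dim E^u_\lambda+\dim E^s_\lambda\leq 2n.\]
So both spaces are Lagrangian, $D_\lambda$ is surjective, and $e:\ker D_\lambda\to E^u_\lambda\times E^s_\lambda$ is bijective. The last fact shows that $g_\lambda(x,y)\in W$ for all $(x,y)\in E^u_\lambda\times E^s_\lambda$. It also gives the formula for $\dim\ker\A_\lambda$, as $\xi=0$ corresponds to $x=y$. Finally, the orthogonal projection onto $\ker D_\lambda$ is $1-D_\lambda^\ast(D_\lambda D_\lambda^\ast)^{-1}D_\lambda$, which is continuous in $\lambda$. The bounded map $e$ thus turns continuous local bases of $\ker D_\lambda$ into continuous local bases of $E^u_\lambda\times E^s_\lambda$. Hence this product, and with it each factor, is continuous in $\lambda$.
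\end{proof}

We write $k(\lambda)$ for the common dimension of $\ker\A_\lambda$ and $E^u_\lambda\cap E^s_\lambda$, so that A2) means $k(0)=k(1)=0$.

\begin{theorem}\label{main}
If A1) holds, then
\[\sfl(\A)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0))+\tfrac12\big(k(1)-k(0)\big).\]
In particular, A1) and A2) imply that $\sfl(\A)=\mu_{Mas}(E^u_\cdot(0),E^s_\cdot(0))$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
There are three steps.

\subsubsection*{Step 1: The test functions}
Let $M$ be the maximum of $\|\Psi_\lambda(t)\|$ for $\lambda\in I$ and $0\leq t\leq1$. For $x\in E^u_\lambda$ and $y\in E^s_\lambda$, the function $u=g_\lambda(x,y)$ lies in $W$ by Lemma \ref{spaces}, and $\A_\lambda u=\chi'J\Psi_\lambda(y-x)$ by \eqref{variation}. Using \eqref{symplectic}, we find
\begin{equation}\label{key}
\langle\A_\lambda u,u\rangle=\int_0^1\omega\big(y-x,\,x+t(y-x)\big)\,dt=\omega(y,x),\qquad \|\A_\lambda u\|\leq M|y-x|.
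\end{equation}

\subsubsection*{Step 2: Counting the small eigenvalues}
Fix $\lambda^\ast\in I$, and let $U$, $Q_\lambda$, $X_\lambda$, $Y_\lambda$ be given by Lemma \ref{chart} for the pair $(E^u_\cdot,E^s_\cdot)$. The linear map
\[G_\lambda:\R^n\to W,\qquad G_\lambda v=g_\lambda(X_\lambda v,Y_\lambda v),\]
is injective, because $(G_\lambda v)(0)=X_\lambda v$. By \eqref{key} and \eqref{XY}, it satisfies \eqref{test} for $T=\A_\lambda$ and $Q=Q_\lambda$. Both $\ker\A_\lambda$ and $\ker Q_\lambda$ have dimension $k(\lambda)$.

Choose $a>0$ so small that, with $b=a/M^2$,
\[\sigma(\A_{\lambda^\ast})\cap[-2a,2a]\subset\{0\},\qquad \sigma(Q_{\lambda^\ast})\cap[-b,b]\subset\{0\}.\]
Shrink the interval $U$ so that $\|\A_\lambda-\A_{\lambda^\ast}\|\leq a/2$ and $\pm b\notin\sigma(Q_\lambda)$ for $\lambda\in U$. By Corollary \ref{stable} and the continuity of the eigenvalues of $Q_\lambda$, we have on $U$
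\[\pm a\notin\sigma(\A_\lambda),\qquad N(\A_\lambda,[-a,a])=k(\lambda^\ast)=N(Q_\lambda,[-b,b]),\]
and $p=N(Q_\lambda,(b,\infty))$ is constant. Now Lemma \ref{comparison} applies and yields
\begin{equation}\label{count}
N(\A_\lambda,[0,a])=N(Q_\lambda,[0,b])=\tfrac12\big(n+\sgn Q_\lambda+k(\lambda)\big)-p,\qquad\lambda\in U.
\end{equation}

\subsubsection*{Step 3: Summation}
The intervals $U$ cover $I$. So there is a partition $0=\lambda_0<\ldots<\lambda_r=1$ such that each $I_i=[\lambda_{i-1},\lambda_i]$ lies in one of them, and we let $a_i$ be the corresponding number $a$. These data are admissible in \eqref{sfl}. By \eqref{count} and \eqref{local},
\[N(\A_{\lambda_i},[0,a_i])-N(\A_{\lambda_{i-1}},[0,a_i])=\mu_{Mas}(E^u_\cdot|_{I_i},E^s_\cdot|_{I_i})+\tfrac12\big(k(\lambda_i)-k(\lambda_{i-1})\big).\]
Summing over $i$ and using the additivity of the Maslov index proves Theorem \ref{main}.\qed

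\medskip
The limits $S_\lambda(\pm\infty)$ and A1) served only to make $\A$ a continuous path of Fredholm operators. Hence the theorem holds, with the same proof, whenever $\lambda\mapsto S_\lambda$ is a path of bounded continuous symmetric matrix functions that is continuous in the supremum norm, and every $\A_\lambda$ is Fredholm.

\end{document}
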